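\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Gs}{G_{\sup}}
\newcommand{\Gi}{G_{\inf}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{Limiting Stokes Waves with Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic gravity waves on infinitely deep water with a general vorticity of any sign and size. The speed of such a wave is bounded in terms of its wavelength, and conversely, by inequalities that are sharp up to numerical constants. Consequently the global continuum of Stokes waves always approaches stagnation, as Hur conjectured. We construct the limiting wave and classify its singularities. For every vorticity and every admissible speed there is a limiting wave with either a corner of $120^\circ$ at the crest or a vertical tangent, and both cases occur. If the vorticity is non-positive, or small and of either sign, then the continuum of fixed wavelength ends in an extreme wave with a corner of $120^\circ$.
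\end{abstract}

\maketitle

\section{Introduction}

A layer of incompressible inviscid fluid of infinite depth lies beneath a free surface and moves in two dimensions under gravity. Suppose that the surface is a graph $y=\eta(x-ct)$ traveling at a constant speed $c>0$. In the moving frame the velocity $(u,v)$ and the pressure $P$ obey
\[
u_x+v_y=0,\qquad (u-c)u_x+vu_y=-P_x,\qquad (u-c)v_x+vv_y=-P_y-g .
\]
The surface is a streamline on which $P=0$, and $(u,v)\to0$ as $y\to-\infty$. The vorticity $v_x-u_y$ need not vanish. A \emph{Stokes wave} is a symmetric periodic solution whose profile descends monotonically from each crest to the next trough.

Without vorticity, the large waves are well understood. A global continuum exists \cite{KN78}, and the speed is bounded along it. It ends in an extreme wave \cite{Tol78}, whose crest is a stagnation point and a corner of $120^\circ$ \cite{AFT82,Plo82}. These results rest on Nekrasov's integral equation; see \cite{Tol96}.

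With vorticity, the global theory begins with Constantin and Strauss \cite{CS04} in finite depth and with Hur \cite{Hur06,Hur11} in infinite depth. The main theorem of \cite{Hur11} asserts the existence of a continuum along which either $c\to\infty$ (\emph{cavitation}) or $\sup(u-c)\to0$ (\emph{stagnation}). Two problems are posed there. One is to bound $c$. The other is to show that for non-positive vorticity, not necessarily monotone with depth, stagnation takes place at the crest. The alternative $c\to\infty$ is still present in the recent extension to piecewise smooth vorticity by Gui, Wang, Yang and Zhang \cite{GWYZ25}. For constant vorticity in finite depth, bounds on the amplitude or the Bernoulli constant are found in \cite{CSV21,HS24}.

Less is known about the limiting wave. Varvaruca \cite{Var09} showed that a symmetric and monotone profile has, at a stagnation point, either a corner of $120^\circ$ or a horizontal tangent. The horizontal tangent has been excluded when the vorticity is non-negative near the surface, or vanishes there at a suitable rate \cite{Var09,VW12,DY26}. Kozlov and Lokharu \cite{KL23} took the wavelength as the bifurcation parameter and constructed extreme waves in finite depth for vorticity that is non-positive in our convention. Their statement (Corollary~2.2 of the arXiv version) allows a crest angle of $120^\circ$ or $180^\circ$. Wang \cite{Wan26} obtains extreme waves in an annular model with constant vorticity. For constant positive vorticity, profiles may overhang \cite{HW22,CH26}.

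\medskip
\noindent{\bf The main results.}
We solve both problems of \cite{Hur11} and identify the end of the continuum. Theorem~\ref{T:bounds} bounds the speed of every Stokes wave, with no condition on the sign or the size of the vorticity. Theorem~\ref{T:main} states that the continuum of fixed wavelength approaches a non-flat limiting wave. This wave has a corner of $120^\circ$, or a vertical tangent, or stagnation at the infinite bottom. If the speed is held fixed instead, then no bifurcation condition is needed and only the first two possibilities remain (Theorem~\ref{T:speed}). The corner is reached for all non-positive vorticities and for small vorticities of either sign (Theorem~\ref{T:extreme}). To our knowledge this is the first construction of extreme waves with a Stokes corner on rotational deep water. Finally, Theorem~\ref{T:vertical} shows that for general vorticity the corner need not be reached.

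\medskip
\noindent{\bf Ideas of the proof.}
We work with the hodograph transform of Dubreil-Jacotin \cite{DJ34}, as in \cite{CS04,Hur11}. We build the conservation of the mean Bernoulli head into the operator. This makes the operator Fredholm, so no approximate problems are needed.

The bounds come from the physical variables. The inclination of the flow and the Bernoulli head satisfy a generalized Cauchy--Riemann system, and the inclination is a positive solution of a Steklov-type problem. This bounds the speed at the crest. The trough is controlled by combining the horizontal momentum balance, which is the flow force of Benjamin and Lighthill \cite{BL54}, with a moment of the vertical one. Positivity of the inclination also gives a stability inequality. It replaces the lower bounds near the crest that Nekrasov's equation provides in the irrotational theory, and it rules out the horizontal tangent. The corner is then identified by the monotonicity formula of Varvaruca and Weiss \cite{VW12}.

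\section{Formulation and the main results}

\subsection{The vorticity--stream function formulation}
Let $\Omega=\{y<\eta(x)\}$ and $S=\partial\Omega$. Define $\psi$ by $\psi_x=-v$ and $\psi_y=u-c$. With $\gamma$ the vorticity function, the problem is
\begin{subequations}\label{E:psi}
\begin{alignat}{2}
&\psi_y<0 &\quad&\text{in }\overline\Omega,\\
&-\Delta\psi=\gamma(\psi)&&\text{in }\Omega,\label{E:pde}\\
&\psi=0,\quad |\nabla\psi|^2+2gy=0&&\text{on }S,\label{E:bc}\\
&\nabla\psi\to(0,-c)&&\text{as }y\to-\infty,\text{ uniformly in }x.
\end{alignat}
\end{subequations}
H\"older norms are taken over the whole domain. We assume throughout that, for some $\alpha\in(0,1)$,
\begin{equation}\label{E:H}
\gamma\in C^{1+\alpha}([0,\infty)),\qquad G(r):=\int_0^r\gamma(s)\,ds\ \text{ has a finite limit $G_\infty$ as }r\to\infty .
\end{equation}
This is weaker than the assumption $\gamma(r)=O(r^{-2-\eps})$ of \cite{Hur11}, where $\Gamma(p)=-G(-p)$. Write $\Gs=\sup G\ge0$ and $\Gi=\inf G\le0$, and put
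\[
\lambda=c^2+2G_\infty,\qquad U(r)=(\lambda-2G(r))^{1/2},\qquad k=\pi/L .
\]
For $\lambda>2\Gs$ there is a \emph{trivial flow}, given by $\eta=-\lambda/2g$ and $\psi_y=-U(\psi)$.

A \emph{Stokes wave} of wavelength $2L$ is a solution $(c,\eta,\psi)$ of \eqref{E:psi} with $c>0$, such that $\eta$ and $\psi$ are locally of class $C^{3+\alpha}$, even and $2L$-periodic in $x$, and $\eta'<0$ on $(0,L)$. We denote by $D=\Omega\cap\{0<x<L\}$ the half cell and by $\Sigma$ the arc of $S$ from the crest $(0,y_0)$ to the trough $(L,y_L)$. The mean of $\eta$ is $\bar\eta$.

The dispersion relation is $\sigma(\lambda,k)=g$, where for $\lambda\ge2\Gs$
\begin{equation}\label{E:sigma}
\sigma(\lambda,k)=\inf\Big\{\int_0^\infty(U^3\phi'^2+k^2U\phi^2)\,dr:\ \phi\in H^1(0,\infty),\ \phi(0)=1\Big\}.
\end{equation}
By Lemma~\ref{L:local} below, it has a root $\lambda>2\Gs$ for a given $L$ if and only if
\begin{equation}\label{E:B}
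\sigma(2\Gs,\pi/L)<g .
\end{equation}
The choice $\phi=e^{-r}$ shows that the integral condition of \cite[Theorem~2.1]{Hur11} implies \eqref{E:B}.

A \emph{limiting wave} is a pair $(S,\psi)$ with the following properties. The set $S$ is a simple, even, $2L$-periodic curve in $\{y\le0\}$, of class $C^1$ wherever $y<0$. Along its arc $\Sigma$ from crest to trough, $x$ is nondecreasing and $y$ is nonincreasing. In the region $\Omega$ below $S$, the function $\psi\in C^1(\overline\Omega)\cap C^3(\Omega)$ is even and $2L$-periodic, and it satisfies $\psi_y<0$, \eqref{E:pde} and \eqref{E:bc}. Stokes waves \emph{converge} to it if the arcs $\Sigma_j$, parametrized by arclength, converge uniformly and the functions $\psi_j$, extended by zero, converge locally uniformly. Three kinds of stagnation will appear:
\begin{itemize}
\item[(a)] \emph{a Stokes corner}: the crest is the origin, so that $\nabla\psi=0$ there, and the slope of $\Sigma$ tends to $-1/\sqrt3$ at the crest;
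\item[(b)] \emph{a vertical tangent} at a point of $\Sigma$ where $\nabla\psi\ne0$;
\item[(c)] \emph{stagnation at the infinite bottom}: $\nabla\psi\to0$ as $y\to-\infty$.
\end{itemize}

\subsection{The main results}
Connectedness below refers to the topology of Section~\ref{SS:operator}.

\begin{theorem}\label{T:main}
Let $L>0$ satisfy \eqref{E:B}. There is a connected set $\mathcal C$, consisting of one trivial flow and of Stokes waves of wavelength $2L$, with the following properties.
\begin{enumerate}
\item $c^2<2(\Gs-G_\infty)+7gL$ throughout $\mathcal C$.
\item $\mathcal C$ contains a sequence with $\sup_{\overline\Omega_j}\partial_y\psi_j\to0$.
\item Every such sequence has a subsequence converging to a limiting wave. This wave is not flat, and it satisfies at least one of {\rm(a), (b), (c)}. Case {\rm(c)} holds if and only if $\lambda_j\to2\Gs$. Otherwise $\nabla\psi\to(0,-\lim c_j)\neq0$ as $y\to-\infty$.
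\end{enumerate}
\end{theorem}

The bound in (i) holds for all Stokes waves, whether or not they lie on $\mathcal C$.

\begin{theorem}\label{T:bounds}
Every Stokes wave satisfies $\lambda=-2g\bar\eta$ and
\[
2\Gs<\lambda<|\nabla\psi(L,y_L)|^2<2\Gs+7gL,\qquad \bar\eta-y_L\le\sqrt6\,L,\qquad gL<20(\lambda-2\Gi).
\]
In particular, $\frac17\inf U^2<gL<20\sup U^2$.
\end{theorem}

Infinitesimal waves satisfy $\pi\inf U^2\le gL\le\pi\sup U^2$, by \eqref{E:sigma-bounds}. Only the numerical constants can therefore be improved. The theorem also shows that the condition on $c$ in the next result is necessary.

\begin{theorem}\label{T:speed}
Let $c>0$ satisfy $c^2>2(\Gs-G_\infty)$. There is a connected set $\mathcal C$, consisting of one trivial flow and of Stokes waves of speed $c$, on which $L$ is bounded above and away from zero. It contains a sequence converging to a limiting wave which has a Stokes corner or a vertical tangent, and for which $\nabla\psi\to(0,-c)$ as $y\to-\infty$.
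\end{theorem}

We call a limiting wave \emph{extreme} if it satisfies (a) but neither (b) nor (c). Its surface is then a Lipschitz graph, and the crests are the only points of $\overline\Omega$ at which $\psi_y=0$.

\begin{theorem}\label{T:extreme}
\begin{enumerate}
\item If $\gamma\le0$, then \eqref{E:B} holds for every $L>0$, and the limiting waves of Theorems \ref{T:main} and \ref{T:speed} are extreme.
\item If $\Gs-\Gi<gL/40$ and $\sup\gamma\le\frac13\sqrt{g/L}$, then \eqref{E:B} holds, and the limiting waves of Theorem~\ref{T:main} are extreme.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:vertical}
There are a smooth, nonincreasing, compactly supported $\gamma\ge0$ and a speed $c$ for which the limiting wave of Theorem~\ref{T:speed} has a vertical tangent and $\nabla\psi\ne0$ in $\overline\Omega$.
\end{theorem}

Thus neither alternative can be dropped from Theorem~\ref{T:speed}. One question is left open: we do not know whether (c) ever occurs in Theorem~\ref{T:main}. It would be excluded if every Stokes wave were at least as fast as the infinitesimal wave of the same wavelength.

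\subsection{Reformulation as an operator equation}\label{SS:operator}
Let $q=kx$ and $p=-\psi$. These variables range over the half cylinder $R=\mathbb T\times(-\infty,0)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. A bar over a function on $R$ denotes its mean in $q$. With $U=U(-p)$, write
\[
y=h(q,p)=-\frac{\lambda}{2g}+\int_0^p\frac{dp'}{U(-p')}+w(q,p).
\]
Then $h_p=U^{-1}+w_p$, $\psi_y=-1/h_p$ and $\psi_x=kw_q/h_p$. Put
\[
N=\frac{U^2}2-\frac{1+k^2w_q^2}{2h_p^2},\qquad \mathcal A=\Big(\frac{k^2w_q}{h_p},\,N\Big).
\]
By the chain rule, \eqref{E:pde} and \eqref{E:bc} are equivalent to
\begin{equation}\label{E:w}
\dv\mathcal A=0\quad\text{in }R,\qquad N=gw\quad\text{on }p=0 .
\end{equation}
The Jacobian of $\mathcal A$ with respect to $\nabla w$ is the positive definite matrix
\[
a=\begin{pmatrix}k^2h_p^{-1}&-k^2w_qh_p^{-2}\\-k^2w_qh_p^{-2}&(1+k^2w_q^2)h_p^{-3}\end{pmatrix}.
\]

Let $X$ be the space of functions $w$, even in $q$, with $\nabla w\in C^{2+\alpha}(\overline R)$, normed by $|w(0,0)|+\|\nabla w\|_{C^{2+\alpha}}$. Let $Y$ be the even part of $C^{1+\alpha}(\overline R)\times C^{2+\alpha}(\mathbb T)$. We treat two problems at once. If $L$ is fixed, the parameter is $t=\lambda\in I=(2\Gs,\infty)$. If $\lambda>2\Gs$ is fixed, it is $t=k\in I=(0,\infty)$. On the connected open set $\mathcal O=\{(t,w)\in I\times X:\inf h_p>0\}$ define
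\begin{equation}\label{E:F}
F(t,w)=\big(\dv\mathcal A+\overline N,\ (N-gw)|_{p=0}\big).
\end{equation}
Then $F:\mathcal O\to Y$ is smooth and $F(t,0)=0$. We shall see that the added term $\overline N$ vanishes at every zero of $F$.

In \cite{Hur11} the function $w$ is required to vanish at infinite depth. That normalization cannot be kept. Indeed, $\overline N=0$ gives $\bar w(0)=0$, and by Jensen's inequality it gives $\bar w_p\geq 0$, strictly at every level where $w_q\not\equiv0$. For this reason we construct the continuum afresh.

\section{The Fredholm property and compactness}

For a symmetric, uniformly positive definite matrix $a$ with entries in $C^{2+\alpha}(\overline R)$, set
\[
\mathcal M_a\varphi=\big(\dv(a\nabla\varphi)+\overline{(a\nabla\varphi)_2},\ ((a\nabla\varphi)_2+\varphi)|_{p=0}\big).
\]
We always take $a_{11},a_{22}$ even and $a_{12}$ odd in $q$. The constants in the next lemma depend only on the ellipticity constant and the $C^{2+\alpha}$ norm of $a$.

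\begin{lemma}\label{L:linear}
There are $\eps,C>0$ with the following property. If $\varphi\in C^2(\overline R)$ has bounded gradient and $\mathcal M_a\varphi=(f,b)$, then for all $p_0\le0$, with $\omega(p)=e^{-\eps|p-p_0|}$,
\begin{equation}\label{E:weighted}
\iint_R\omega|\nabla\varphi|^2\le C\big(\|f\|_\infty^2+\omega(0)\|b\|_\infty^2\big).
\end{equation}
Moreover, $\mathcal M_a:X\to Y$ is an isomorphism and $\|\mathcal M_a^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The function $n=\overline{(a\nabla\varphi)_2}$ is bounded and solves $n'+n=\bar f$. Hence $n(p)=\int_{-\infty}^pe^{s-p}\bar f(s)\,ds$, and $|n|\le\|f\|_\infty$. Let $\tilde\varphi=\varphi-\bar\varphi$. Multiplying the equation by $\omega\tilde\varphi$ and integrating gives
\[
\iint\omega\,a\nabla\varphi\cdot\nabla\varphi=\iint\big(\omega n\bar\varphi'-\omega\tilde\varphi f-\omega'\tilde\varphi\,(a\nabla\varphi)_2\big)+\omega(0)\int_{p=0}\tilde\varphi(b-\tilde\varphi).
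\]
On each circle $\int\tilde\varphi^2\,dq\le\int\varphi_q^2\,dq$. Also $|\omega'|\le\eps\omega$ and $\tilde\varphi(b-\tilde\varphi)\le b^2/4$. This yields \eqref{E:weighted} for small $\eps$.

We also have $\bar\varphi(0)=\bar b-n(0)$. Apply the local Schauder estimates to $\varphi$ near $p=0$, and to $\varphi$ minus its local average elsewhere. They give $\|\varphi\|_X\le C\|\mathcal M_a\varphi\|_Y$.

By the method of continuity it remains to prove surjectivity when $a$ is the identity. The mean part is found from $\bar\varphi'=n$ and $\bar\varphi(0)=\bar b-n(0)$. If $f$ has compact support, the part of zero mean is given by the Lax--Milgram theorem. For general $f$, cut $f$ off at great depth and pass to the limit by the estimate just proved.
\end{proof}

Now $F_w(t,w)\varphi=\mathcal M_a\varphi-(0,(g+1)\varphi|_{p=0})$, and the last term is compact from $X$ to $Y$. Hence \emph{$F_w$ is Fredholm of index zero throughout $\mathcal O$}.

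\begin{lemma}\label{L:zeros}
A zero of $F$ gives a solution of \eqref{E:psi}. Moreover, $w_q\in H^1(R)$, and
\begin{equation}\label{E:wq}
\dv(a\nabla w_q)=0\quad\text{in }R,\qquad (a\nabla w_q)_2=gw_q\quad\text{on }p=0.
\end{equation}
If $w\ne0$, then $w_q\not\equiv0$.
\end{lemma}

\begin{proof}
The mean of the first component of $F$ is $\overline N'+\overline N$. Since $\overline N$ is bounded on $(-\infty,0]$, it vanishes. So \eqref{E:w} holds, and differentiation in $q$ gives \eqref{E:wq}.

Apply \eqref{E:weighted} to $w_q$ with $f=0$. It shows that $\nabla w_q$ decays exponentially in $L^2$ on bands of unit height. Being uniformly H\"older continuous, it also tends to zero uniformly. As $w_q$ is odd, $w_q\in H^1(R)$ and $w_q\to0$. Next, $N_q=(a\nabla w_q)_2\to0$ and $\overline N=0$, so $N\to0$. Hence $\nabla\psi\to(0,-c)$.

If $w_q\equiv0$, then $N=\overline N=0$. This forces $w_p=0$ and $w(\cdot,0)=0$.
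\end{proof}

\begin{lemma}[Compactness]\label{L:compact}
Let $J\subset I$ be compact and $\delta>0$. The zeros of $F$ with $t\in J$, $\delta\le h_p\le\delta^{-1}$ and $|w_q|+|w(0,0)|\le\delta^{-1}$ form a compact set.
\end{lemma}

\begin{proof}
On this set \eqref{E:wq} is uniformly elliptic. The De Giorgi--Nash estimate for conormal problems \cite{Lie13} bounds $w_q$ in some $C^{\alpha'}(\overline R)$. Caccioppoli's inequality then gives $\iint_{B_r\cap R}|\nabla w_q|^2\le Cr^{2\alpha'}$ for discs of radius $r\le1$. By \eqref{E:w},
\[
(-N_p,N_q)=a\nabla w_q ,
\]
so Morrey's lemma bounds $N$ in $C^{\alpha'}$. Since $h_p^2=(1+k^2w_q^2)/(U^2-2N)$, the matrix $a$ is bounded in $C^{\alpha'}$ as well. Schauder estimates for \eqref{E:wq} now give $w_q$ one more derivative, and the displayed identity passes it on to $N$, $h_p$ and $a$. Repeating this, we find that the set is bounded in $X$.

Let $(t,w)$ and $(t',w')$ belong to the set, with $t'$ close to $t$. Let $\tilde a$ be the average of $a$ along the segment from $(t,w')$ to $(t,w)$. Then
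\[
\mathcal M_{\tilde a}(w-w')=\big(0,(g+1)(w-w')|_{p=0}\big)+F(t',w')-F(t,w').
\]
By Lemma~\ref{L:linear}, $\|w-w'\|_X\le C\|(w-w')|_{p=0}\|_{C^{2+\alpha}}+C|t-t'|$. The traces are bounded in $C^{3+\alpha}(\mathbb T)$, so every sequence in the set has a Cauchy subsequence.
\end{proof}

\section{Existence theory}

\subsection{Local bifurcation}
For $\lambda>2\Gs$ the infimum in \eqref{E:sigma} is attained by an exponentially decaying solution of $(U^3\phi')'=k^2U\phi$, and $-U^3\phi'(0)=\sigma$. Every bounded solution of this equation is a multiple of the minimizer. The function $\sigma$ is continuous and strictly increasing in $\lambda$ and in $k$. In the variable $z=\int dr/U$ the integral becomes $\int U^2(\phi_z^2+k^2\phi^2)\,dz$, so
\begin{equation}\label{E:sigma-bounds}
k\inf U^2\le\sigma(\lambda,k)\le k\sup U^2 .
\end{equation}

\begin{lemma}\label{L:local}
For fixed $\lambda$, the equation $\sigma=g$ has a unique root $t_*\in I$. For fixed $L$, it has a root $t_*\in I$, necessarily unique, if and only if \eqref{E:B} holds. In either case the kernel of $F_w(t_*,0)$ is spanned by one function $\varphi_*$, and $F_{tw}(t_*,0)\varphi_*$ is not in the range of $F_w(t_*,0)$.
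\end{lemma}

\begin{proof}
By dominated convergence, $\sigma(\lambda,k)\to\sigma(2\Gs,k)$ as $\lambda\downarrow2\Gs$. The first two statements follow from this, monotonicity and \eqref{E:sigma-bounds}.

At $w=0$ we have $a=\operatorname{diag}(k^2U,U^3)$. Expand an element $\varphi$ of the kernel in a cosine series. Its mean satisfies $U^3\bar\varphi'=0$ and $\bar\varphi(0)=0$, so it vanishes. The $n$th coefficient is bounded, and it can be nonzero only if $\sigma(\lambda,nk)=g$, that is, only if $n=1$. Thus the kernel is spanned by $\varphi_*=\phi(-p)\cos q$, where $\phi$ is the minimizer.

The functional $(f,b)\mapsto\iint f\varphi_*-\int_{p=0}b\varphi_*$ sends $F_w(t,0)\varphi$ to
\[
-\iint a\nabla\varphi\cdot\nabla\varphi_*+g\int_{p=0}\varphi\varphi_* .
\]
This vanishes for all $\varphi$ when $t=t_*$. For $\varphi=\varphi_*$ its $t$-derivative is $-\iint a_t\nabla\varphi_*\cdot\nabla\varphi_*<0$.
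\end{proof}

\subsection{Global bifurcation}
We use the following form of the global bifurcation theorem.

\begin{theorem}[{\cite[Theorem~4.3]{SW09}}]\label{T:SW}
Let $\mathcal O\subset\mathbb R\times X$ be open and connected. Let $F\in C^2(\mathcal O,Y)$ satisfy $F(t,0)=0$, and let $F_w$ be Fredholm of index zero throughout $\mathcal O$. Suppose that $\ker F_w(t_*,0)$ is spanned by $\varphi_*\ne0$, and that $F_{tw}(t_*,0)\varphi_*$ is not in the range of $F_w(t_*,0)$. Then $(t_*,0)$ lies in the closure in $\mathcal O$ of $\{F=0,\ w\ne0\}$. Its component $\mathcal K$ in that closure either is not compact or contains a point $(t,0)$ with $t\ne t_*$.
\end{theorem}

\begin{proposition}\label{P:global}
There is a connected, noncompact set $\mathcal C$ of zeros of $F$, closed in $\mathcal O$, which consists of $(t_*,0)$ and of Stokes waves.
\end{proposition}

\begin{proof}
Let $R^+=(0,\pi)\times(-\infty,0)$. For $(t,w)\in\mathcal O$, let $\mu_1\le\mu_2$ be the first two min--max values of
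\[
\iint_{R^+}a\nabla\chi\cdot\nabla\chi\Big/\int_0^\pi\chi(q,0)^2\,dq
\]
over the functions $\chi\in H^1(R^+)$ that vanish for $q=0$ and $q=\pi$. The form is coercive and the trace map is compact. Hence $\mu_1,\mu_2$ are the lowest eigenvalues of the associated Steklov problem, and they depend continuously on $(t,w)$. If $\chi$ is a minimizer, so is $|\chi|$. By the strong maximum principle, minimizers do not vanish in $R^+$, and therefore $\mu_1<\mu_2$.

At a zero of $F$ with $w\ne0$, Lemma~\ref{L:zeros} shows that $g$ is an eigenvalue with eigenfunction $w_q$. So $\mathcal K$ is covered by the disjoint closed sets $\{\mu_1=g\}$ and $\{\mu_2\le g\}$. At $w=0$ we have $\mu_1=\sigma(\lambda,k)$. Since $\mathcal K$ is connected and contains $(t_*,0)$, it follows that $\mu_1=g$ on all of $\mathcal K$. In particular $(t_*,0)$ is its only trivial point, and so $\mathcal K$ is not compact.

At the other points of $\mathcal K$ the function $w_q$ has one strict sign in $R^+$. By Hopf's lemma and \eqref{E:wq}, it keeps this sign on $p=0$, $0<q<\pi$. The sign of $w(0,0)-w(\pi,0)$ therefore splits $\mathcal K\setminus\{(t_*,0)\}$ into two relatively open sets $\mathcal K^\pm$, which the shift $q\mapsto q+\pi$ interchanges. Take $\mathcal C=\mathcal K^+\cup\{(t_*,0)\}$.
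\end{proof}

\section{Properties of rotational Stokes waves}

\subsection{The inclination and the head}
For a Stokes wave, define $\rho>0$, $\theta\in(-\frac\pi2,\frac\pi2)$ and $W$ by
\[
\nabla\psi=-\rho(\sin\theta,\cos\theta),\qquad W=\tfrac12\rho^2+G(\psi).
\]
The pressure is $P=-gy-W$. On $S$ the outer normal is $n=(\sin\theta,\cos\theta)$, and $W=-gy$. We write $W_0=-gy_0$ and $W_L=-gy_L$. Both $\psi_x$ and $\psi_y$ are bounded solutions of
\begin{equation}\label{E:jacobi}
\Delta f+\gamma'(\psi)f=0,
\end{equation}
so the second and third derivatives of $\psi$ are bounded away from $S$.

From \eqref{E:pde} we obtain the generalized Cauchy--Riemann system
\begin{equation}\label{E:CR}
W_x=\psi_y\psi_{xy}-\psi_x\psi_{yy}=\rho^2\theta_y,\qquad W_y=\psi_x\psi_{xy}-\psi_y\psi_{xx}=-\rho^2\theta_x ;
\end{equation}
compare \cite[Section~6]{Hur11}. Hence $\nabla W\cdot\nabla\theta=0$, $\dv(\rho^{-2}\nabla W)=0$, and
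\begin{equation}\label{E:theta}
\dv(\rho^2\nabla\theta)=0\quad\text{in }\Omega,\qquad \rho^2\partial_n\theta=g\sin\theta\quad\text{on }S .
\end{equation}
Since $\rho\nabla\rho=\nabla W-\gamma\nabla\psi$, the interior equations can also be written as
\begin{equation}\label{E:nondiv}
\Delta\theta=2\gamma\rho^{-2}\nabla\psi\cdot\nabla\theta,\qquad \Delta W=2\rho^{-2}\nabla W\cdot(\nabla W-\gamma\nabla\psi).
\end{equation}

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item $\theta>0$ and $\psi_x<0$ in $D$.
\item On the streamline $\psi=r$, the mean of $\rho^2$ with respect to $x$ is $\lambda-2G(r)$. In particular $\lambda=-2g\bar\eta$ and $\lambda>2\Gs$.
\item $W_0\le W\le W_L$. Moreover, $W\le\lambda/2$ on $x=0$ and $W\ge\lambda/2$ on $x=L$.
\item $\iint_D\rho^2|\nabla\theta|^2=g\int_\Sigma\theta\sin\theta\,ds$, and $\iint_{D\cap\{W\le m\}}\rho^2|\nabla\theta|^2\le\pi m$ for every $m>0$.
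\end{enumerate}
\end{lemma}

\begin{proof}
(i) The angle $\theta$ vanishes on the sides of $D$ and at infinity, and $\tan\theta=-\eta'\ge0$ on $\Sigma$. Apply the maximum principle.

(ii) By \eqref{E:CR}, $W_y/\psi_y$ is the $x$-derivative of $-\psi_x$ along a streamline. So the mean of $W$ on $\{\psi=r\}$ does not depend on $r$, and it equals its limit $\lambda/2$. Thus $\lambda-2G$ is positive on $[0,\infty)$, with limit $c^2>0$.

(iii) The first claim is the maximum principle, because $W\to\lambda/2\in(W_0,W_L)$ at infinity. By (i) and \eqref{E:CR}, $W_y\le0$ on $x=0$ and $W_y\ge0$ on $x=L$.

(iv) Test \eqref{E:theta} with $\theta$, and then with $\theta\,(1-W/2m)_+$. In the second case use $\nabla W\cdot\nabla\theta=0$, and note that $g\sin\theta\,ds=dW$ and $\theta<\pi/2$ on $\Sigma$. This gives $\iint(1-W/2m)_+\rho^2|\nabla\theta|^2\le\pi m/2$.
\end{proof}

\begin{lemma}[Stability]\label{L:stable}
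If $\chi$ is Lipschitz on $\overline D$ and vanishes on the sides of $D$ and at great depth, then
\begin{equation}\label{E:stable}
g\int_0^L\chi(x,\eta(x))^2\,dx\le\iint_D\psi_y^2|\nabla\chi|^2 .
\end{equation}
Consequently, with $V=(2W_L-2G)^{1/2}$, every $\phi\in H^1(0,\infty)$ with $\phi(0)=1$ satisfies
\begin{equation}\label{E:stable2}
g\le2\int_0^\infty(k^2U\phi^2+VU^2\phi'^2)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\tan\theta$. Then $\psi_y^2\nabla\tau=\rho^2\nabla\theta$ is divergence free, and its flux through $\Sigma$ is $g\tau\,dx$. Picone's inequality $|\nabla\chi|^2\ge\nabla\tau\cdot\nabla(\chi^2/(\tau+\eps))$ gives
\[
\iint_D\psi_y^2|\nabla\chi|^2\ge g\int_\Sigma\frac{\tau}{\tau+\eps}\,\chi^2\,dx .
\]
Let $\eps\to0$ to obtain \eqref{E:stable}.

For \eqref{E:stable2} we may assume that $\phi$ is Lipschitz with compact support. Take $\chi=\sin(kx)\,\phi(\psi)$, so that $|\nabla\chi|^2\le k^2\phi^2+\rho^2\phi'^2$. In the variables $(x,r)$ with $r=\psi$ we have $\psi_y^2\,dx\,dy=|\psi_y|\,dx\,dr$. By Lemma~\ref{L:basic}(ii) and (iii), the means of $\rho$ and $\rho^3$ on a streamline are at most $U$ and $VU^2$.
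\end{proof}

The next lemma adapts to infinite depth the pressure estimates of \cite{Var08,Var09}; see also \cite[Section~5]{Hur11}.

\begin{lemma}[Pressure estimates]\label{L:pressure}
With $\beta=\frac12\max(0,\sup\gamma)$ we have $W\le-gy+\beta\psi$ in $\Omega$. If $g+\gamma(\psi)\psi_y\ge0$ in $\Omega$, then $\psi_y^2$ is nondecreasing along $\Sigma$ from crest to trough.
\end{lemma}

\begin{proof}
For a constant $\beta\ge0$ let $B=W+gy-\beta\psi$. By \eqref{E:nondiv} there is a continuous vector field $b$ such that
\[
\Delta B-b\cdot\nabla B=2g\rho^{-2}\big(g+(2\beta-\gamma)|\psi_y|\big)+\beta(2\beta-\gamma).
\]
Also $B=0$ on $S$, and $B\to-\infty$ at infinity. So $B\le0$ whenever the right side is nonnegative. This is the case for the stated $\beta$, and for $\beta=0$ under the second hypothesis. In the latter case $\partial_nB\ge0$ on $\Sigma$, and therefore
\[
\frac{d}{dx}\,\frac12\psi_y^2(x,\eta(x))=\psi_y\psi_{xy}-\psi_x\psi_{yy}=B_x=\partial_nB\,\sin\theta\ge0 .\qedhere
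\]
\end{proof}

\subsection{Bounds for the speed and the wavelength}\label{SS:bounds}
The momentum flux is the symmetric matrix
\[
\Pi_{11}=P+\psi_y^2,\qquad \Pi_{22}=P+\psi_x^2,\qquad \Pi_{12}=-\psi_x\psi_y .
\]
By \eqref{E:CR} and \eqref{E:bc}, $\dv\Pi=(0,-g)$ in $\Omega$ and $\Pi n=0$ on $S$. Moreover $\Pi_{12}=0$ on $x=0$. For $y_L\le y\le y_0$, let $(0,\ell(y))$ be the horizontal section of $D$ at height $y$. Integrating over the part of $D$ above that height gives
\begin{align}
M(y):=\int_0^{\ell(y)}\psi_x\psi_y\,dx&=\int_y^{y_0}\Pi_{11}(0,y')\,dy',\label{E:horizontal}\\
\int_0^{\ell(y)}\Pi_{22}\,dx&=g\int_y^{y_0}\ell(y')\,dy'.\label{E:vertical}
\end{align}
By Lemma~\ref{L:basic}(i), $M\ge0$.

\begin{proof}[Proof of Theorem~\ref{T:bounds}]
\emph{The crest.} The field $\theta\sin\theta\,(\sin\theta,\cos\theta)$ vanishes on the sides of $D$ and at infinity, and its normal component on $\Sigma$ is $\theta\sin\theta$. Its derivative with respect to $\theta$ has squared length $\theta^2+\sin^2\theta+2\theta\sin\theta\cos\theta\le4\theta^2$. Each horizontal section of $D$ has length at most $L$, and $\theta=0$ at its left end, so $\|\theta\|_{L^2(D)}\le\frac{2L}\pi\|\theta_x\|_{L^2(D)}$. By Lemma~\ref{L:basic}(iv) and the divergence theorem,
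\[
\inf\rho^2\iint_D|\nabla\theta|^2\le g\int_\Sigma\theta\sin\theta\,ds\le2g\iint_D\theta|\nabla\theta|\le\frac{4gL}\pi\iint_D|\nabla\theta|^2 .
\]
Since $\rho^2\ge2(W_0-\Gs)$, we conclude that
\begin{equation}\label{E:crest}
W_0\le\Gs+2gL/\pi .
\end{equation}

\emph{The trough.} Let $D^+=D\cap\{y>y_L\}$. Its area is $Ld$, where $d=\bar\eta-y_L$. Apply the divergence theorem to $(L-x)(\Pi_{12},\Pi_{22})$ in $D^+$:
\[
\int_{y_L}^{y_0}M\,dy+\int_0^L(L-x)\Pi_{22}(x,y_L)\,dx=g\iint_{D^+}(L-x)\le gL^2d .
\]
On the line $y=y_L$ we have $\Pi_{22}\ge P=W_L-W\ge0$. Hence $\int_{y_L}^{y_0} M\,dy\le gL^2d$.

Suppose now that $y_1\in(y_L,y_0]$ and that $\Pi_{11}(0,y)\ge g(y_1-y)$ for $y_L\le y\le y_1$. Then \eqref{E:horizontal} and $M(y_1)\ge0$ give $M(y)\ge\frac g2(y_1-y)^2$ on that interval. Therefore
\begin{equation}\label{E:cubic}
(y_1-y_L)^3\le6L^2d .
\end{equation}

We use this twice. On $x=0$, Lemma~\ref{L:basic} gives $\Pi_{11}\ge P\ge-gy-\lambda/2=g(\bar\eta-y)$. So we may take $y_1=\bar\eta$, and we obtain $d\le\sqrt6L$. On $x=0$ we also have
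\[
\Pi_{11}=\tfrac12\psi_y^2-gy-G(\psi)\ge-gy-\Gs .
\]
So we may take $y_1=\min(y_0,-\Gs/g)$, which exceeds $\bar\eta$. Now \eqref{E:cubic} gives $y_1-y_L\le\sqrt6L$, that is, $W_L\le\max(W_0,\Gs)+\sqrt6\,gL$. With \eqref{E:crest},
\[
\lambda<|\nabla\psi(L,y_L)|^2=2W_L\le2\Gs+(4/\pi+2\sqrt6)gL<2\Gs+7gL .
\]

\emph{The wavelength.} Let $m=\sup U^2=\lambda-2\Gi$. Then $V^2=U^2+2gd\le m+5gL$. The best exponential $\phi$ in \eqref{E:stable2} gives $g\le2km^{3/4}(m+5gL)^{1/4}$. Thus $s=gL/m$ satisfies $s^4\le16\pi^4(1+5s)$, which forces $s<20$.
\end{proof}

\subsection{Uniform estimates near the surface}
In this subsection $L$ ranges over a compact subset of $(0,\infty)$. All constants depend only on this set, on $g$ and on $\gamma$. We extend $\psi$ by zero above $S$, and $Q_r$ denotes a square of half side $r$ with sides parallel to the axes.

By Theorem~\ref{T:bounds} and Lemma~\ref{L:basic}(iii), $|\eta|+\rho\le C$. Hence $\psi\le C|y|$, and Lemma~\ref{L:pressure} gives
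\begin{equation}\label{E:growth}
W+\rho^2\le C|y|,\qquad \psi\le C|y|^{3/2}\qquad\text{in }\Omega .
\end{equation}
For $0\le\zeta\in C_c^\infty(\mathbb R^2)$, Green's formula gives
\begin{equation}\label{E:flux}
\int_S\zeta\sqrt{-2gy}\,ds\le\iint\psi\,\Delta\zeta+C\iint\zeta .
\end{equation}

\begin{lemma}[Nondegeneracy]\label{L:nondeg}
There are $\kappa,r_0>0$ such that $\psi(0,y_0-r)\ge\kappa r^{3/2}$ for $0<r\le r_0$.
\end{lemma}

\begin{proof}
Center the squares at the crest, and let $m=\psi(0,y_0-4r)$. By monotonicity $\psi\le m$ in $Q_{4r}$. Take a cutoff supported in $Q_{4r}$ and equal to one on $Q_{2r}$. Then \eqref{E:flux} and Caccioppoli's inequality give
\[
\int_{S\cap Q_{2r}}\sqrt{-2gy}\,ds\le C(m+r^2),\qquad \iint_{\Omega\cap Q_{2r}}\rho^2\le C(m^2+mr^2).
\]
If $\eta(r)<y_0-r$, the first integral is at least $\int_0^r\sqrt{2gs}\,ds$, so $r^{3/2}\le C(m+r^2)$. If $\eta(r)\ge y_0-r$, apply \eqref{E:stable} with
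\[
\chi=\sin(\pi x/r)\min\{1,(y-y_0+2r)_+/r\}\quad\text{for }0\le x\le r,
\]
and $\chi=0$ elsewhere. This gives $r^3\le C(m^2+mr^2)$. In both cases $m\ge r^{3/2}/C$ for small $r$.
\end{proof}

\begin{lemma}[Equicontinuity]\label{L:equi}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, let $z_*\in\Sigma$ have height $-d$, and let $z\in\overline D$ satisfy $|z-z_*|\le\delta d$. Then
\[
|\theta(z)-\theta(z_*)|+d^{-1}|\rho^2(z)-2gd|\le C|\log\delta|^{-1/2}.
\]
\end{lemma}

\begin{proof}
We use the Courant--Lebesgue argument. Center the squares at $z_*$ and put $\eps=|\log\delta|^{-1/2}$. In $\Omega\cap Q_d$ we have $W+\rho^2\le Cd$. So Lemma~\ref{L:basic}(iv) gives $\iint_{\Omega\cap Q_d}\rho^2|\nabla\theta|^2\le Cd$. By the Cauchy--Schwarz inequality there is $r\in(\delta d,\sqrt\delta\,d)$ with
\begin{equation}\label{E:CL}
\int_{\Omega\cap\partial Q_r}\rho|\nabla\theta|\le C\eps\sqrt d,\qquad\text{and hence}\qquad\int_{\Omega\cap\partial Q_r}|\nabla W|\le C\eps d .
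\end{equation}
The midpoint of the top of $Q_r$ lies above $S$. So each component of $\Omega\cap\partial Q_r$ is an arc ending on $S$, where $|W-gd|\le gr$. By the maximum principle, $|W-gd|\le C\eps d$ in $\Omega\cap Q_r$. In that set $\psi\le Cr\sqrt d$, and therefore $|\rho^2-2gd|\le C\eps d$. For small $\delta_0$ we have in particular $\rho^2\ge gd$ there.

Since $\eta$ decreases on $[0,L]$, the boundary of $D\cap Q_r$ consists of a subarc of $\Sigma$ and one further arc $\Gamma$. The latter is made of pieces of $\partial Q_r$ and of the sides of $D$, on which $\theta=0$. By \eqref{E:CL}, the oscillation of $\theta$ on $\Gamma$ is at most $C\eps$.

On the subarc of $\Sigma$ we have $0\le\partial_n\theta\le1/d$. By Hopf's lemma, the minimum of $\theta$ over the closure of $D\cap Q_r$ is attained on $\Gamma$. For the maximum, let $f(\psi)=\exp(Kd^{-3/2}\psi)-1$. If the constant $K$ is large, then
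\[
(\Delta-2\gamma\rho^{-2}\nabla\psi\cdot\nabla)f(\psi)=f'(\psi)\,(Kd^{-3/2}\rho^2-3\gamma)\ge0
\]
in $D\cap Q_r$, and $\partial_n(\theta+f(\psi))<0$ on the subarc. By \eqref{E:nondiv}, the maximum of $\theta+f(\psi)$ is attained on $\Gamma$. Finally, $0\le f(\psi)\le C\sqrt\delta$ in $Q_r$.
\end{proof}

\section{Limiting waves}

\subsection{Passage to the limit}

\begin{proposition}\label{P:limit}
A sequence of Stokes waves with $L_j\to L\in(0,\infty)$ has a subsequence that converges to a limiting wave, with $\lambda_j\to\lambda$, where $\lambda\ge2\Gs$ and $\lambda>0$. Moreover:
\begin{enumerate}
\item If the crest of the limit has height zero, then it is a Stokes corner.
\item As $y\to-\infty$, $\nabla\psi\to(0,-\lim c_j)$ if $\lambda>2\Gs$, and $\nabla\psi\to0$ if $\lambda=2\Gs$.
\item If $\sup\partial_y\psi_j\to0$, then at least one of {\rm(a), (b), (c)} holds.
\end{enumerate}
\end{proposition}

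\begin{proof}
\emph{Convergence.} The monotone arcs $\Sigma_j$ have bounded length, and the $\psi_j$ are uniformly Lipschitz. Pass to a subsequence along which $\lambda_j$, $\Sigma_j$ and $\psi_j$ converge. By Lemma~\ref{L:equi} the unit tangents converge locally uniformly on the part of $\Sigma$ where $y<0$. That part is thus of class $C^1$, and its tangent is horizontal at any endpoint of $\Sigma$ that it contains. So $\Sigma$ contains no segment of the line $x=L$. It contains no segment of $x=0$ either, because $\psi=0$ on $\Sigma$ while Lemma~\ref{L:nondeg} passes to the limit.

Below the limiting curve the convergence is locally in $C^3$, and \eqref{E:pde} holds. The function $-\psi_y\ge0$ solves \eqref{E:jacobi} and is not identically zero. By Harnack's inequality it is positive in $\Omega$. Lemma~\ref{L:equi} at points with $y<0$, and \eqref{E:growth} at points with $y=0$, show that $\nabla\psi$ is continuous up to $S$ and that \eqref{E:bc} holds. So the limit is a limiting wave. It inherits \eqref{E:growth}, \eqref{E:flux} and Lemmas~\ref{L:nondeg} and~\ref{L:equi}.

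\smallskip
\emph{Proof of} (i). We first derive the formula of \cite{VW12} for the smooth waves, omitting the index $j$. Let $z=(x,y)$, let $B_r$ be the part of the disc $|z|<r$ in $\Omega$, and let $C_r$ be the part of the circle $|z|=r$ in $\Omega$. From $\dv(\Pi z)=-3gy-2G$ and from \eqref{E:pde} we get, for almost every $r$,
\[
r\int_{C_r}(\tfrac12\rho^2-gy-G-\psi_r^2)=-\iint_{B_r}(3gy+2G),\qquad \iint_{B_r}\rho^2=\int_{C_r}\psi\psi_r+\iint_{B_r}\gamma\psi .
\]
It follows that $\Phi(r)=r^{-3}\iint_{B_r}(\rho^2-2gy-2G)-\frac32r^{-4}\int_{C_r}\psi^2$ satisfies
\[
\Phi'(r)=2r^{-3}\int_{C_r}\Big(\psi_r-\frac{3\psi}{2r}\Big)^2+r^{-4}\iint_{B_r}(2G-3\gamma\psi).
\]
By \eqref{E:growth}, $\Phi$ is bounded on $(0,1]$ and the last term is $O(r^{-1/2})$, uniformly in $j$. Integrating and using Fatou's lemma, we find that the limiting wave satisfies
\begin{equation}\label{E:weiss}
\iint_{|z|<1}|z|^{-5}\big(z\cdot\nabla\psi-\tfrac32\psi\big)^2<\infty .
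\end{equation}

Suppose that its crest is the origin. Take $z_n\in\Sigma$ with $0<r_n=|z_n|\to0$ and $z_n/r_n\to e$. By \eqref{E:growth}, a subsequence of the functions $r_n^{-3/2}\psi(r_nz)$ converges locally uniformly to some $\Psi\ge0$. This limit is even in $x$, nonincreasing in $|x|$, zero for $y\ge0$, and harmonic where it is positive. By \eqref{E:weiss} it is homogeneous of degree $3/2$, and by Lemma~\ref{L:nondeg} it is not zero. Its positivity set is therefore a sector symmetric about the negative $y$-axis, and homogeneity forces the opening to be $120^\circ$.

We claim that $e=(\sqrt3/2,-1/2)$. If $e=(1,0)$, then by monotonicity each compact subset of $(0,1)\times(-\infty,0)$ lies in $\Omega/r_n$ for large $n$. Then $\Psi$ is harmonic in that strip, which is false. If $e$ is any other point with $e\ne(\sqrt3/2,-1/2)$, then $\Psi$ is harmonic near $e$, and $y<0$ there. Take a cutoff $\zeta$ supported near $e$ and equal to one in a smaller neighborhood. The rescaled form of \eqref{E:flux} gives
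\[
\int_{\Sigma/r_n}\zeta\sqrt{-2gy}\,ds\le\iint\Psi\,\Delta\zeta+o(1)=o(1).
\]
This is impossible, since $\Sigma/r_n$ joins the origin to points tending to $e$. The claim follows.

Thus $z/|z|\to(\sqrt3/2,-1/2)$ as $z\to0$ along $\Sigma$. In particular $y<0$ on $\Sigma\setminus\{0\}$. Fix a small $\delta$, and consider the subarc of length $\delta|y|$ that starts at $z\in\Sigma$. The inclination of its chord tends to $\pi/6$ as $z\to0$. By Lemma~\ref{L:equi} it differs from $\theta(z)$ by at most $C|\log\delta|^{-1/2}$. Hence $\theta(z)\to\pi/6$, which proves (i).

In every case $\Sigma$ has at most one point of height zero. So $\lambda=-2g\lim\bar\eta_j>0$.

\smallskip
\emph{Proof of} (ii). By Lemma~\ref{L:basic}(iv), $\nabla W\in L^2(D)$. It is uniformly continuous at great depth, so $\nabla W\to0$. Since $W\le\lambda/2$ on $x=0$ and $W\ge\lambda/2$ on $x=L$, we get $W\to\lambda/2$ uniformly.

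Let $r_*>0$ be the first zero of $\lambda-2G$, with $r_*=\infty$ if there is none. On $x=0$ we have $0<\psi_y^2\le\lambda-2G(\psi)$, so $\psi<r_*$ on that line and hence everywhere. On $x=L$ we have $\psi_y^2\ge\lambda-2G(\psi)$, so $\psi\to r_*$ on that line and hence uniformly. Therefore $\rho^2\to\lambda-2G(r_*)$. This limit is zero if $\lambda=2\Gs$. Otherwise it equals $\lim c_j^2>0$. In that case $|\nabla\theta|=\rho^{-2}|\nabla W|\to0$, and so $\theta\to0$.

\smallskip
\emph{Proof of} (iii). Suppose that (a), (b) and (c) all fail. Then $y_0<0$, the tangent of $\Sigma$ is nowhere vertical, and $\lambda>2\Gs$. By Lemma~\ref{L:equi}, $-\partial_y\psi_j$ has a positive lower bound within a fixed distance of $S_j$, for large $j$. On $x=L_j$ we have $(\partial_y\psi_j)^2\ge\lambda_j-2\Gs$. Harnack's inequality for \eqref{E:jacobi} extends this to a uniform lower bound on $\{y\le y_L-1\}$. The remaining points of a period lie in a compact subset of $\Omega$, on which $\partial_y\psi_j\to\psi_y<0$ uniformly. This contradicts $\sup\partial_y\psi_j\to0$.
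\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:speed}]
Let $\mathcal C$ be the set of Proposition~\ref{P:global}. The bounds on $c$ and $L$ follow from Theorem~\ref{T:bounds}, and from \eqref{E:sigma-bounds} for the trivial flow.

Suppose that $\psi_y\le-\delta<0$ throughout $\mathcal C$. Then $\lambda\ge2\Gs+\delta^2$, by Lemma~\ref{L:basic}(ii). So in both problems $t$ stays in a compact subset of $I$. Since $\rho$ and $\eta$ are bounded, so are $h_p^{\pm1}$, $w_q$ and $w(0,0)$. By Lemma~\ref{L:compact}, $\mathcal C$ is compact, a contradiction. Hence $\mathcal C$ contains a sequence with $\sup\partial_y\psi_j\to0$, and Proposition~\ref{P:limit} applies to every such sequence. For fixed $c$ we have $\lambda>2\Gs$, so (c) is impossible. This proves Theorem~\ref{T:speed}.

For fixed $L$ it remains to show that the limit is not flat. If it were, then (c) would hold and $\lambda=2\Gs$. The surfaces would converge in $C^1$ to a horizontal line. By the maximum principle, $W_j\to\lambda/2$ and $\theta_j\to0$ uniformly. So $\partial_x\psi_j\to0$ and $|\partial_y\psi_j|-U(\psi_j)\to0$ uniformly. Take $\chi=\sin(kx)\,\phi(\psi_j)$ in \eqref{E:stable}, where $\phi$ is Lipschitz with compact support and $\phi(0)=1$. Passing to the limit in the variables $(x,r)$ gives $g\le\int_0^\infty(U^3\phi'^2+k^2U\phi^2)\,dr$. Thus $g\le\sigma(2\Gs,k)$, contrary to \eqref{E:B}.
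\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:extreme}]
In case (i), $\Gs=0$, and $U^2\le Cr$ when $\lambda=0$. The functions $\phi=(1-r/\eps)_+$ show that $\sigma(0,k)=0$, so \eqref{E:B} holds. The limit has $\lambda>0=2\Gs$, so (c) fails. Also $g+\gamma\psi_y\ge0$ for every Stokes wave.

In case (ii), \eqref{E:sigma-bounds} gives $\sigma(2\Gs,k)\le2k(\Gs-\Gi)<g$. By Theorem~\ref{T:bounds} the limit has $\lambda\ge2\Gi+gL/20>2\Gs$, so (c) fails. The same theorem gives $\rho^2\le2W_L-2\Gi<9gL$, and hence $g+\gamma\psi_y\ge0$ again.

In both cases Lemma~\ref{L:pressure} shows that $\psi_y^2=-2gy\cos^2\theta$ is nondecreasing along $\Sigma$, and this persists in the limit. Just beyond the crest this quantity is positive, whether the crest is smooth or a Stokes corner. So (b) fails, and (a) must hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vertical}]
By scaling we may take $g=1$. Let $\delta=1/64$. Choose a smooth nonincreasing function $\gamma_0$ of integral one, with $\gamma_0=1$ on $[0,1-\delta/4]$ and $\gamma_0=0$ on $[2,\infty)$. For small $\eps>0$ put
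\[
\gamma(r)=\eps^{-1}\gamma_0(r/\eps),\qquad c=\eps .
\]
Then $\Gs=G_\infty=1$, $\Gi=0$ and $\lambda=2+\eps^2$. We show that no Stokes wave of speed $c$ has $W_0=1-\delta$. The trivial flow has $W_0>1$, so by connectedness $W_0>1-\delta$ on all of $\mathcal C$. The limiting wave then has no corner, and the theorem follows.

Suppose that $W_0=1-\delta$, that is, $y_0=-1+\delta$. Below, $C$ does not depend on $\eps$. By Theorem~\ref{T:bounds}, $L<60$ and $V\le C$. In \eqref{E:stable2} take $\phi=1$ on $[0,2\eps]$, $\phi=0$ on $[3\eps,\infty)$, and $\phi$ linear in between. As $U=\eps$ for $r\ge2\eps$, we get $1\le C\eps(L^{-2}+1)$. Thus $L^2\le C\eps$. For small $\eps$ it follows that $W\le\lambda/2+\sqrt6L\le1+\delta$ and $\rho\le2$. Note also that $y_L<-1$.

We claim that $\psi(0,y_1)\le(1-\delta/4)\eps$, where $y_1=y_0-\delta/4$. On $x=0$ we have $\Pi_{11}=\frac12\psi_y^2-y-G(\psi)$, and $W\ge W_0$ gives $\Pi_{11}\le\psi_y^2+y_0-y$. If the claim failed, then $G(\psi)\ge1-\delta/4$ on $x=0$ below $y_1$. This would give $\Pi_{11}\le\psi_y^2-\delta/4$ for $y_0-\delta/2\le y\le y_1$. On $x=0$ we also have $|\psi_y|\le U(\psi)$, so $\int_{y_0-\delta/2}^{y_0}\psi_y^2\,dy\le5\eps$. Then \eqref{E:horizontal} would yield $M(y_0-\delta/2)\le5\eps-\delta^2/32<0$, which is impossible.

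Hence $0<\psi<\eps$ and $-\Delta\psi=1/\eps$ in $\Omega\cap\{y>y_1\}$. At the center of a disc of radius $s$ in this set, $\psi\ge s^2/4\eps$. So the set contains no disc of radius $2\eps$. By the monotonicity of the profile, $\ell(y_2)\le2\eps$ at the height $y_2=y_0-\eps$.

On $x=0$ we have $\psi_y^2\ge2(1-\delta-\psi/\eps)\ge1/4$ as long as $\psi\le\eps/2$. Thus $\psi(0,y_2)\ge\eps/2$, and the Cauchy--Schwarz inequality gives $\int_0^{\ell(y_2)}\psi_x^2(x,y_2)\,dx\ge\eps/8$. At the same height $P=-y_2-W\ge-2\delta$. Now \eqref{E:vertical} gives
\[
\eps/8-4\delta\eps\le2\eps^2 ,
\]
which is false for $\eps<1/32$.
\end{proof}

\end{document}
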